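\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{assume}{Assumption}
\numberwithin{equation}{section}

\newcommand{\nor}[1]{\left\| #1 \right\|}
\newcommand{\cond}{\operatorname{cond}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ball}{\mathbb{B}}

\title{Sharp spectral bounds and the optimal penalty for an augmented Lagrangian KKT preconditioner for inverse problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alger, Villa, Bui-Thanh, and Ghattas introduced a block diagonal preconditioner for the Karush--Kuhn--Tucker (KKT) operator of a linear inverse problem. They bounded the resulting condition number by $3/((1-\beta)\delta)$, where $\delta$ and $\beta$ control the arithmetic and geometric means of two damped projectors. Under the same hypothesis, and for every admissible $(\delta,\beta)$, we find the best possible bounds on all four extreme eigenvalues and the exact worst case condition number. The latter is less than $\sqrt2/\min\{\delta,1-\beta\}$. We then determine the condition number of each individual problem, for every penalty parameter $\rho$, up to a factor of $2\sqrt2$. This identifies a quasi-optimal penalty and removes the spectral filtering hypothesis from the earlier theory. Finally, we treat Poisson source inversion with $n$ point observations and $H^1$ regularization of weight $\alpha$. For quasi-uniform sensors in dimension $d\le3$, and meshes that resolve them, the condition number has exact order $\rho/\rho_*+\rho_*/\rho$, where $\rho_*\asymp\min\{\alpha n^{2/d},\alpha^{2/3}n^{1/3}\}$. Thus the choice $\rho=\rho_*$ is robust in the mesh, the regularization, and the amount of data at once, whereas the original choice $\rho=\sqrt\alpha$ is not.
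\end{abstract}

\section{Introduction}

We consider the recovery of a parameter $q$ from observations $y$ of a state $u$ by regularized least squares,
\begin{equation*}
\min_{q,u}\ \frac12\nor{Bu-y}^2+\frac\alpha2\nor{Rq}^2
\qquad\text{subject to}\qquad Tq+Au=f .
\end{equation*}
Here $A$ is the forward operator, $B$ the observation operator, and $R$ the regularization operator, while $T$ describes how the parameter enters the state equation. The KKT operator of this problem, and the preconditioner proposed for it by Alger, Villa, Bui-Thanh, and Ghattas \cite{AVBG}, are
\begin{equation*}
K=\begin{bmatrix}\alpha R^*R&&T^*\\&B^*B&A^*\\T&A\end{bmatrix},
\qquad
P=\begin{bmatrix}\alpha R^*R+\rho T^*T\\&B^*B+\rho A^*A\\&&\frac1\rho I\end{bmatrix},
\end{equation*}
where $\rho>0$ is a penalty parameter. The convergence of preconditioned MINRES is governed by the spectrum of
\[
E:=P^{-1/2}KP^{-1/2}.
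\]
The main theorem of \cite[Section 3.2]{AVBG} is the estimate
\begin{equation}\label{eq:old}
\cond(E)\le\frac{3}{(1-\beta)\delta},
\end{equation}
with $\delta$ and $\beta$ as in Assumption \ref{as:amgm} below.

That analysis leaves three questions. The first, raised in a footnote of \cite{AVBG}, is to locate all four ends of the positive and negative spectrum. The second is what governs $\cond(E)$ for a general problem, since $\delta$ and $\beta$ are estimated in \cite{AVBG} only when $T=-I$ and $R^*R$ commutes with the data misfit Hessian (spectral filtering regularization). The third is whether the scalability observed numerically for a Poisson problem, where this commutation fails, can be proved, and for which $\rho$.

\subsection{Overview of results}

In Section \ref{sec:abstract} we define explicit numbers $\lambda_1\le\lambda_2<0<\lambda_3<\lambda_4$, which are roots of cubic equations depending only on $(\delta,\beta)$. We prove that
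\[
\operatorname{spec}(E)\subset[\lambda_1,\lambda_2]\cup[\lambda_3,\lambda_4],
\qquad
\cond(E)\le\frac{\lambda_4}{\min\{|\lambda_2|,\lambda_3\}}<\frac{\sqrt2}{\min\{\delta,1-\beta\}} .
\]
The four endpoints and the first condition number bound are optimal for every admissible $(\delta,\beta)$ (Theorem \ref{thm:main}).

A bound that is optimal over a class can still be pessimistic for a given problem. In Section \ref{sec:general} we define three constants $\mu,\tau,N$ of the inverse problem, none of which depends on $\rho$, and prove
\[
\Lambda\le\cond(E)\le2\sqrt2\,\Lambda,\qquad
\Lambda=\max\Big\{1+\frac{2\rho}{\mu},\ \frac\tau\rho,\ N\Big\}
\]
(Theorem \ref{thm:twosided}). No commutation is assumed, and $T$ need not be invertible. It follows that the appropriate regularization conditions of \cite{AVBG}, read as operator inequalities, suffice without spectral filtering (Corollary \ref{cor:nofilter}).

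In Section \ref{sec:poisson} we find the orders of $\mu,\tau,N$ for the finite element Poisson source inversion problem with point observations. This gives the order of $\cond(E)$ for every $\rho$ (Theorem \ref{thm:poisson}).

\subsection{Review of existing work}

\subsubsection{Eigenvalue bounds for saddle point operators}
Estimate \eqref{eq:old} rests on the stability bound of Krendl, Simoncini, and Zulehner \cite{KSZ}. We know of no later paper that sharpens it explicitly, but general results already improve it, as follows. Write $E$ as a saddle point operator with leading block $X$ and constraint block $Y$. It is shown in \cite{AVBG} that $0\le X\le I$, $X+Y^*Y\ge(1-\beta)I$, $YY^*\ge2\delta I$, and $\nor E\le2$. By Rusten and Winther \cite{RW}, the negative eigenvalues are then at most $(1-\sqrt{1+8\delta})/2$. By Bradley and Greif \cite{BG}, the positive ones are at least $\min\{\lambda_{\min}(X+Y^*Y),1\}$. Hence
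\begin{equation}\label{eq:known}
\cond(E)\le\frac{2}{\min\{1-\beta,\ (\sqrt{1+8\delta}-1)/2\}} .
\end{equation}
So the passage from a product to a minimum follows from earlier work, and the contribution of Section \ref{sec:abstract} is the exact answer. For example, at $\delta=\beta=1/2$ the bounds \eqref{eq:old} and \eqref{eq:known} equal $12$ and $4$, and the true worst case is $(1+\sqrt{17})/2\approx2.56$. Enclosures by roots of cubics or rational functions also appear for double and multiple saddle point systems \cite{BB,BGdouble}, in terms of the extreme eigenvalues and singular values of the blocks. The hypothesis here constrains a product of two blocks, which need not commute.

\subsubsection{Parameter robust preconditioners}
Zulehner \cite{Z} and Beigl, Sogn, and Zulehner \cite{BSZ} give necessary and sufficient conditions for block diagonal preconditioners to be robust. Theorem \ref{thm:twosided} is in that spirit, with explicit constants and explicit dependence on $\rho$. Its proof starts from the classical null space formula for the inverse of a saddle point operator \cite{BGL}. For $L^2$ regularization and limited observations, robustness of a preconditioner equivalent to $P$ with $\rho=\alpha$ is due to Mardal, Nielsen, and Nordaas \cite{MNN}; see also \cite{SZ}. Section \ref{sec:poisson} concerns $H^1$ regularization, for which the right penalty depends on the data. The sampling inequalities used there go back to Utreras \cite{U}, and were applied to error analysis of source inversion in \cite{CZZ}.

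\subsection{Setting and notation}

The parameter, state, adjoint, and observation spaces are real finite dimensional Hilbert spaces. As in \cite{AVBG}, $A$ and $R$ are invertible and $\alpha>0$. The operators $B$ and $T\ne0$ are arbitrary. The parameter-to-observable map is $J=-BA^{-1}T$, and a \emph{source inversion problem} is one with $T=-I$. Scalars stand for multiples of the identity, and inequalities between self-adjoint operators are inequalities of quadratic forms. We often use the fact that $0<X\le Y$ implies $Y^{-1}\le X^{-1}$.

\section{Abstract analysis of the preconditioner}\label{sec:abstract}

We first recall the structure of $E$ and define the four endpoints. We then prove the bounds, construct problems showing that they are optimal, and collect the results in Theorem \ref{thm:main}.

\subsection{Prerequisites}

\subsubsection{Damped projectors and their means}

As computed in \cite[Section 3.1]{AVBG},
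\begin{equation}\label{eq:E}
E=\begin{bmatrix}I-F^*F&&F^*\\&I-G^*G&G^*\\F&G\end{bmatrix},
\qquad
\begin{aligned}
F&=T\big(\tfrac\alpha\rho R^*R+T^*T\big)^{-1/2},\\
G&=A\big(\tfrac1\rho B^*B+A^*A\big)^{-1/2}.
\end{aligned}
\end{equation}
The \emph{damped projectors} $Q_R=FF^*$ and $Q_J=GG^*$ satisfy $0\le Q_R<I$ and $0<Q_J\le I$. Therefore the following hypothesis of \cite{AVBG} always holds for some pair of constants.

\begin{assume}[Mean bounds]\label{as:amgm}
The constants $\delta>0$ and $0<\beta<1$ satisfy
\[
\tfrac12\lambda_{\min}(Q_R+Q_J)\ge\delta,\qquad\lambda_{\max}(Q_RQ_J)^{1/2}\le\beta .
\]
\end{assume}

Throughout this section we put $\gamma=\max\{\delta,\beta\}$ and $\omega=\min\{\delta,\beta\}$.

\begin{lem}[Comparison of the damped projectors]\label{lem:compare}
Under Assumption \ref{as:amgm},
\begin{equation}\label{eq:sandwich}
2\delta-Q_J\le Q_R\le\beta^2Q_J^{-1},\qquad Q_R+Q_J\le1+\beta,\qquad2\delta\le1+\beta^2 .
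\end{equation}
Moreover, each eigenvalue $s$ of $Q_J$ satisfies
\begin{equation}\label{eq:gap}
s+\beta^2/s\ge2\gamma,\qquad s(2\delta-s)\le\omega^2 .
\end{equation}
\end{lem}

\begin{proof}
The two bounds on $Q_R$ restate the assumption, since $Q_RQ_J$ is similar to $Q_J^{1/2}Q_RQ_J^{1/2}$. They give $2\delta-s\le\beta^2/s$. Together with $s+\beta^2/s\ge2\beta$ and $s(2\delta-s)\le\delta^2$, this proves \eqref{eq:gap}.

Since $\nor{F^*G}\le\beta$, we have
\[
\nor{Fp+Gv}^2\le\nor p^2+\nor v^2+2\beta\nor p\nor v\le(1+\beta)(\nor p^2+\nor v^2),
\]
so $FF^*+GG^*\le1+\beta$. Finally, let $e$ be a unit eigenvector of $Q_J$ for $s$, and put $r=e^*Q_Re$. Then $2\delta\le r+s\le1+rs\le1+\beta^2$.
\end{proof}

We call $(\delta,\beta)$ \emph{admissible} if $0<\beta<1$ and $0<2\delta\le1+\beta^2$. By the lemma, no other pairs occur.

\subsubsection{The four endpoints}

For $0<g\le a<1$, let
\[
\chi(\lambda;a,g)=(\lambda-1)^2(\lambda+2a)+g^2(\lambda-2).
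\]
This monic cubic is positive at $0$ and $2$ and negative at $1$. So it has one root in each of $(-\infty,0)$, $(0,1)$, and $(1,2)$. When $a=g$ it factors:
\begin{equation}\label{eq:factor}
\chi(\lambda;g,g)=(\lambda-1+g)\big(\lambda^2-(1-g)\lambda-2g\big).
\end{equation}
For $0<x<1$, let $m_\beta(x)$ be the positive solution $m$ of
\begin{equation}\label{eq:m}
\frac{2-m^2}{2+m}=\frac{k(x)\,m}{1+m-x},\qquad k(x):=\frac{(1-\beta)(\beta+x)}{1+\beta}.
\end{equation}
On $m\ge0$ the left side decreases from $1$ to $-\infty$, and the right side increases from $0$. Hence the solution is unique and continuous in $x$. Substitution shows that $m_\beta(\frac{1-\beta}2)=\sqrt{1+\beta}$.

\begin{defn}\label{def:ends}
For admissible $(\delta,\beta)$, let
\begin{itemize}
\item $\lambda_1=-m_\beta(\hat\delta)$, where $\hat\delta=\max\{\delta,\frac{1-\beta}2\}$;
\item $\lambda_2$ be the negative root of $\chi(\,\cdot\,;\delta,\omega)$;
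\item $\lambda_3<\lambda_4$ be the positive roots of $\chi(\,\cdot\,;\gamma,\beta)$.
\end{itemize}
\end{defn}

When $\delta\le\beta$, equation \eqref{eq:factor} gives
\[
\lambda_2=\frac{1-\delta-\sqrt{1+6\delta+\delta^2}}2,\qquad
\lambda_3=1-\beta,\qquad
\lambda_4=\frac{1-\beta+\sqrt{1+6\beta+\beta^2}}2 .
\]

\subsection{Bounds on the spectrum of the preconditioned KKT operator}

Assumption \ref{as:amgm} is in force in Propositions \ref{prop:pos}--\ref{prop:outer}.

\subsubsection{Positive eigenvalues}

\begin{prop}[Bounds $\lambda_3$, $\lambda_4$]\label{prop:pos}
Every positive eigenvalue $\lambda$ of $E$ lies in $[\lambda_3,\lambda_4]$.
\end{prop}

\begin{proof}
Let $(p,v,\xi)$ be an eigenvector. The last row of \eqref{eq:E} gives $\xi=(Fp+Gv)/\lambda$, so $(p,v)\ne0$. The first two rows become
\[
(\lambda-1)(\lambda+F^*F)p=F^*Gv,\qquad(\lambda-1)(\lambda+G^*G)v=G^*Fp .
\]
Put $\hat F=F(\lambda+F^*F)^{-1/2}$ and $\hat G=G(\lambda+G^*G)^{-1/2}$. These equations show that $\lambda-1$ is an eigenvalue of $\left[\begin{smallmatrix}0&\hat F^*\hat G\\\hat G^*\hat F&0\end{smallmatrix}\right]$. Thus $(\lambda-1)^2\le\lambda_{\max}(\hat G^*\hat F\hat F^*\hat G)$.

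We have $\hat G\hat G^*=Q_J(\lambda+Q_J)^{-1}$ and, by \eqref{eq:sandwich},
\[
\hat F\hat F^*=1-\lambda(\lambda+Q_R)^{-1}\le1-\lambda(\lambda+\beta^2Q_J^{-1})^{-1}=\beta^2(\beta^2+\lambda Q_J)^{-1}.
\]
Only functions of $Q_J$ remain. Maximizing over its eigenvalues $s$ and using \eqref{eq:gap}, we obtain
\[
(\lambda-1)^2\le\max_s\frac{\beta^2s}{(\beta^2+\lambda s)(\lambda+s)}\le\frac{\beta^2}{\lambda^2+2\gamma\lambda+\beta^2}.
\]
Clearing the denominator gives $\lambda\,\chi(\lambda;\gamma,\beta)\le0$, which is the claim.
\end{proof}

\subsubsection{Negative eigenvalues}

Set $\Sigma=\frac12(Q_R+Q_J)$ and $D=\frac12(Q_R-Q_J)$. For real $t\notin\operatorname{spec}(\Sigma)$, define
\[
\Gamma(t)=\Sigma+D(t-\Sigma)^{-1}D .
\]
For $t<0$ and for $t>1$ we have the parallel sum identity (cf.\ \cite{AD})
\begin{equation}\label{eq:parallel}
(t-Q_R)^{-1}+(t-Q_J)^{-1}=2\big(t-\Gamma(t)\big)^{-1}.
\end{equation}
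Indeed, with $U=t-\Sigma$, the left side equals $2(U-D)^{-1}U(U+D)^{-1}$, and $(U+D)U^{-1}(U-D)=U-DU^{-1}D$.

\begin{lem}[Reduction to the adjoint space]\label{lem:neg}
Let $E$ have the block form \eqref{eq:E} with any contractions $F$ and $G$. Let $m>0$ and $t=1+m$. The following are equivalent:
\begin{enumerate}
\item[a)] $-m$ is an eigenvalue of $E$;
\item[b)] $m$ is an eigenvalue of $Q_R(t-Q_R)^{-1}+Q_J(t-Q_J)^{-1}$;
\item[c)] $(t+1)/t$ is an eigenvalue of $(t-Q_R)^{-1}+(t-Q_J)^{-1}$;
\item[d)] $(2-m^2)/(2+m)$ is an eigenvalue of $1-\Gamma(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
The first two diagonal blocks of $E+m$ are $t-F^*F$ and $t-G^*G$, which are invertible. Their Schur complement is $m$ minus the operator in b), so a) and b) are equivalent. The identity $Q(t-Q)^{-1}=t(t-Q)^{-1}-1$ gives the equivalence with c). By \eqref{eq:parallel}, c) holds exactly when $\Gamma(t)$ has the eigenvalue $t-2t/(t+1)=m(1+m)/(2+m)$, which is d).
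\end{proof}

\begin{prop}[Bound $\lambda_2$]\label{prop:inner}
Every negative eigenvalue $-m$ of $E$ satisfies $-m\le\lambda_2$.
\end{prop}

\begin{proof}
Let $t=1+m$. By \eqref{eq:sandwich}, $(t-Q_R)^{-1}\ge(t-2\delta+Q_J)^{-1}$. Lemma \ref{lem:neg}c and \eqref{eq:gap} therefore give
\[
\frac{t+1}t\ge\min_{s\in\operatorname{spec}(Q_J)}\frac{2(t-\delta)}{t^2-2\delta t+s(2\delta-s)}\ge\frac{2(t-\delta)}{t^2-2\delta t+\omega^2},
\]
where all denominators are positive. This rearranges to $t^2(m-2\delta)+\omega^2(2+m)\ge0$, that is, $\chi(-m;\delta,\omega)\le0$.
\end{proof}

The last endpoint needs a different argument, because the extremal pair $Q_R,Q_J$ does not commute in general. We compare $\Gamma(t)$ with its values at $1$ and $-\beta$.

\begin{prop}[Bound $\lambda_1$]\label{prop:outer}
Every negative eigenvalue $-m$ of $E$ satisfies $m\le\sqrt{1+\beta}$ and $m\le m_\beta(\delta)$. In particular, $-m\ge\lambda_1$.
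\end{prop}

\begin{proof}
Let $t=1+m$. The operator in Lemma \ref{lem:neg}b is at most $(Q_R+Q_J)/m\le(1+\beta)/m$. This proves the first bound.

By \eqref{eq:sandwich}, the spectrum of $\Sigma$ lies in $[\delta,1)$. We claim that
\begin{equation}\label{eq:twopoints}
\Gamma(1)\le1,\qquad\Gamma(-\beta)\le\beta .
\end{equation}
For $t'>1$, identity \eqref{eq:parallel} shows that $\Gamma(t')<t'$. Letting $t'\downarrow1$ gives the first inequality. The second follows from \eqref{eq:parallel} and \eqref{eq:sandwich}:
\[
2\big(\beta+\Gamma(-\beta)\big)^{-1}=(\beta+Q_R)^{-1}+(\beta+Q_J)^{-1}
\ge(\beta+\beta^2Q_J^{-1})^{-1}+(\beta+Q_J)^{-1}=\frac1\beta .
\]

For $0\le x<1$ there is the scalar identity
\[
\frac1{t-x}=\frac{\theta(x)}{1-x}-\frac{1-\theta(x)}{\beta+x},\qquad
\theta(x):=\frac{(t+\beta)(1-x)}{(1+\beta)(t-x)}\in(0,1).
\]
The function $\theta$ is decreasing, and the right side of the identity grows if $\theta(x)$ is replaced by a larger number. With $\theta_0=\theta(\delta)$, we conclude that
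\[
(t-\Sigma)^{-1}\le\theta_0(1-\Sigma)^{-1}+(1-\theta_0)(-\beta-\Sigma)^{-1}.
\]
Multiply by $D$ on both sides, add $\Sigma$, and use \eqref{eq:twopoints}:
\[
\Gamma(t)\le\theta_0\Gamma(1)+(1-\theta_0)\Gamma(-\beta)\le1-(1-\theta_0)(1-\beta)=1-\frac{k(\delta)\,m}{1+m-\delta}.
\]
By Lemma \ref{lem:neg}d, the left side of \eqref{eq:m} is at least the right side when $x=\delta$. Hence $m\le m_\beta(\delta)$.
\end{proof}

\subsection{Sharpness and the condition number}

\begin{prop}[Extremal problems]\label{prop:sharp}
Fix $\alpha,\rho>0$ and an admissible pair $(\delta,\beta)$. Among source inversion problems satisfying Assumption \ref{as:amgm}, there is one for which $\lambda_2,\lambda_3,\lambda_4$ are all eigenvalues of $E$. There are also problems for which $E$ has an eigenvalue arbitrarily close to $\lambda_1$. Two parameter dimensions suffice.
\end{prop}

\begin{proof}
Any operators $0<Q_R<I$ and $0<Q_J\le I$ arise from a source inversion problem. Take
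\[
T=-I,\qquad A=I,\qquad R=\sqrt{\rho/\alpha}\,(Q_R^{-1}-I)^{1/2},\qquad B=\sqrt\rho\,(Q_J^{-1}-I)^{1/2},
\]
so that $F=-Q_R^{1/2}$ and $G=Q_J^{1/2}$.

For scalars $Q_R=r$ and $Q_J=s$, expanding the determinant gives $\det(\lambda-E)=\chi(\lambda;\frac{r+s}2,\sqrt{rs})$. Let $(a,g)$ be $(\delta,\omega)$ or $(\gamma,\beta)$, and put
\[
r=a-\sqrt{a^2-g^2},\qquad s=a+\sqrt{a^2-g^2}.
\]
Then $0<r<1$, and $s\le1$ because $2a\le1+g^2$. Assumption \ref{as:amgm} holds because $a\ge\delta$ and $g\le\beta$. The direct sum of these two scalar problems has the eigenvalues $\lambda_2,\lambda_3,\lambda_4$.

For $\lambda_1$, let $\frac{1-\beta}2<x\le\frac{1+\beta^2}2$ and define
\[
Q_\pm=\begin{bmatrix}1-k(x)&\pm b\\\pm b&x\end{bmatrix},\qquad b^2=k(x)(1-x).
\]
Both matrices have the eigenvalues $1$ and
\[
s=x-k(x)=\frac{\beta(2x-1+\beta)}{1+\beta}\in(0,\beta^2].
\]
Moreover,
\begin{equation}\label{eq:trace}
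1-k(x)-x=\frac{1+\beta^2-2x}{1+\beta}=\beta-\frac s\beta\ge0 .
\end{equation}
Hence $\frac12(Q_++Q_-)\ge x$. With $S=\diag(1,-1)$ we have $Q_+Q_-=(Q_+S)^2$. The matrix $Q_+S$ has determinant $-s$ and trace \eqref{eq:trace}, so its eigenvalues are $\beta$ and $-s/\beta$. Thus $\lambda_{\max}(Q_+Q_-)=\beta^2$.

For the pair $(Q_+,Q_-)$, the matrix $1-\Gamma(1+m)$ is diagonal, with first entry
\[
k(x)-\frac{b^2}{1+m-x}=\frac{k(x)\,m}{1+m-x}.
\]
By Lemma \ref{lem:neg}, the corresponding operator \eqref{eq:E} has the eigenvalue $-m_\beta(x)$.

Suppose $2\delta<1+\beta^2$. Take $x$ slightly above $\hat\delta$, and set $Q_R=(1-\varepsilon)Q_+$ and $Q_J=Q_-$. For small $\varepsilon>0$, this pair comes from a source inversion problem and satisfies Assumption \ref{as:amgm}. The claim follows by continuity, letting $\varepsilon\downarrow0$ and then $x\downarrow\hat\delta$.

Suppose $2\delta=1+\beta^2$, and take $x=\delta$. Then $Q_+$ and $Q_-$ commute, with joint eigenvalues $(1,\beta^2)$ and $(\beta^2,1)$. Both scalar pairs give the same characteristic polynomial, so $Q_R=\beta^2$, $Q_J=1$ attains $\lambda_1$.
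\end{proof}

\begin{thm}[Optimal spectral enclosure and conditioning of $E$]\label{thm:main}
Under Assumption \ref{as:amgm}, the spectrum of $E$ lies in $[\lambda_1,\lambda_2]\cup[\lambda_3,\lambda_4]$, we have $\nor E\le\lambda_4<\sqrt2$, and
\begin{equation}\label{eq:main}
\cond(E)\le\frac{\lambda_4}{\min\{|\lambda_2|,\lambda_3\}}<\sqrt2\,\max\Big\{\frac{1+\delta}{2\delta},\ \frac1{1-\beta}\Big\}.
\end{equation}
For every admissible $(\delta,\beta)$, none of the four endpoints can be improved, and some source inversion problem attains equality in the first inequality of \eqref{eq:main}.
\end{thm}

\begin{proof}
The enclosure and its optimality are Propositions \ref{prop:pos}--\ref{prop:sharp}. With $w=\sqrt{1+\beta}$,
\[
\chi(w;\gamma,\beta)=(w-1)^2\big(2\gamma-2+w(w^2-2)\big)<0 .
\]
Thus $w<\lambda_4$, and Proposition \ref{prop:outer} gives $\nor E\le\lambda_4$. The first inequality of \eqref{eq:main} follows, with equality for the direct sum in Proposition \ref{prop:sharp}.

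Next, $\chi(\lambda;\gamma,\beta)\ge\chi(\lambda;\beta,\beta)$. By \eqref{eq:factor}, the latter is positive on $(0,1-\beta)$ and at $\sqrt2$. Hence $\lambda_3\ge1-\beta$ and $\lambda_4<\sqrt2$. Similarly, for $m=2\delta/(1+\delta)$,
\[
\chi(-m;\delta,\omega)\ge\chi(-m;\delta,\delta)=(1+m-\delta)\,m\,(2\delta-m)>0 .
\]
So $|\lambda_2|>2\delta/(1+\delta)$, which completes the proof.
\end{proof}

\begin{cor}[MINRES convergence]
Under Assumption \ref{as:amgm}, after $2j$ steps of preconditioned MINRES the relative residual in the $P^{-1}$ norm is at most $2\exp\big(-j\sqrt{(1-\beta)\delta}\big)$.
\end{cor}

\begin{proof}
We use the standard quadratic substitution \cite{ESW}. Put $c=1-\beta$. The map $\lambda\mapsto(\lambda+\delta)(\lambda-c)+c\delta$ fixes $0$ and sends $\operatorname{spec}(E)$ into $[c\delta,4]$. Compose it with the degree $j$ Chebyshev polynomial of that interval, normalized to equal $1$ at $0$. On the spectrum, the result has modulus at most $2\big(\frac{2-\sqrt{c\delta}}{2+\sqrt{c\delta}}\big)^j\le2e^{-j\sqrt{c\delta}}$.
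\end{proof}

\section{Appropriate regularization without spectral filtering}\label{sec:general}

We now pass from the worst case to individual problems. The constants $\delta$ and $\beta$ mix the inverse problem with the penalty, and we replace them by constants that belong to the problem alone.

\subsection{Three constants of the inverse problem}

Write $x=(q,u)$ and
\[
M=\diag(\alpha R^*R,\,B^*B),\qquad\Theta=\diag(T^*T,\,A^*A),\qquad C=\begin{bmatrix}T&A\end{bmatrix}.
\]
Then $K=\left[\begin{smallmatrix}M&C^*\\C&0\end{smallmatrix}\right]$ and $P=\diag(M+\rho\Theta,\,1/\rho)$. For $x\in\ker C$ we have $Au=-Tq$, and so
\begin{equation}\label{eq:kernel}
x^*Mx=\nor{Jq}^2+\alpha\nor{Rq}^2,\qquad x^*\Theta x=2\nor{Tq}^2 .
\end{equation}
In particular, $M$ is positive definite on $\ker C$. Let $\Pi f$ be the minimizer of $x^*Mx$ subject to $Cx=f$. The map $\Pi$ is linear, $C\Pi=I$, and the range of $\Pi$ is $M$-orthogonal to $\ker C$.

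\begin{defn}
Set
\[
\mu=\min_{Tq\ne0}\frac{\nor{Jq}^2+\alpha\nor{Rq}^2}{\nor{Tq}^2},\qquad
\tau=\nor{\Pi^*M\Pi},\qquad N=\nor{\Pi^*\Theta\Pi}^{1/2}.
\]
\end{defn}

For source inversion, $\mu$ is the least eigenvalue of the reduced Hessian. The other two constants describe the reconstruction of a unit source from exact data. In the worst case, $\tau$ is twice the optimal objective value, and $N^2$ is the sum of the squared norms of the reconstruction and its error.

\subsection{Two-sided bound on the condition number}

\begin{thm}[Conditioning of an individual problem]\label{thm:twosided}
For every $\rho>0$,
\[
\Lambda\le\cond(E)\le2\sqrt2\,\Lambda,\qquad\text{where}\quad\Lambda:=\max\Big\{1+\frac{2\rho}\mu,\ \frac\tau\rho,\ N\Big\}.
\]
If $\tau>0$, the choice $\rho=\sqrt{\mu\tau/2}$ minimizes $\cond(E)$ up to a factor of at most $4\sqrt2$.
\end{thm}

\begin{proof}
Let $Zg$ be the minimizer of $\frac12x^*Mx-g^*x$ over $\ker C$, and let $V=\Pi^*M\Pi$. If $K(x,\eta)=(g,0)$, then $x=Zg$. If $K(x,\eta)=(0,f)$, then $x=\Pi f$, and applying $\Pi^*$ to $Mx+C^*\eta=0$ gives $\eta=-Vf$. By symmetry, with $P_1=M+\rho\Theta$,
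\[
K^{-1}=\begin{bmatrix}Z&\Pi\\\Pi^*&-V\end{bmatrix},\qquad
E^{-1}=\begin{bmatrix}P_1^{1/2}ZP_1^{1/2}&W\\W^*&-V/\rho\end{bmatrix},\qquad W=\rho^{-1/2}P_1^{1/2}\Pi .
\]
The operators $Z$ and $V$ are positive semidefinite, and $g^*Zg=\max_{0\ne x\in\ker C}(g^*x)^2/(x^*Mx)$. Therefore \eqref{eq:kernel} gives
\[
\big\|P_1^{1/2}ZP_1^{1/2}\big\|=\max_{0\ne x\in\ker C}\frac{x^*P_1x}{x^*Mx}=1+\frac{2\rho}\mu .
\]
Also $\nor{V/\rho}=\tau/\rho$ and $W^*W=V/\rho+\Pi^*\Theta\Pi$. As $\Lambda\ge1$,
\[
N^2\le\nor W^2\le\tau/\rho+N^2\le2\Lambda^2 .
\]
The norm of an operator is at least that of each block, so $\nor{E^{-1}}\ge\Lambda$. In the other direction, the quadratic form of $E^{-1}$ at $(z,\xi)$ is at most
\[
\Lambda\nor z^2+2\sqrt2\,\Lambda\nor z\nor\xi\le2\Lambda(\nor z^2+\nor\xi^2).
\]
The same holds for $-E^{-1}$ with the roles of $z$ and $\xi$ exchanged. Hence $\nor{E^{-1}}\le2\Lambda$.

The Rayleigh quotient of $E$ at $(0,v,Gv)$ equals $1$. Together with Theorem \ref{thm:main}, this gives $1\le\nor E<\sqrt2$, and the two-sided bound follows.

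Finally, $\Lambda\ge\max\{1,N,\sqrt{2\tau/\mu}\}$ for every $\rho$. At $\rho=\sqrt{\mu\tau/2}$ we have $\Lambda=\max\{N,1+\sqrt{2\tau/\mu}\}$, which is at most twice this lower bound.
\end{proof}

To bound $\tau$ and $N$ one does not need the minimizer $\Pi f$. Any good splitting of $f$ will do.

\begin{lem}[Splitting criterion]\label{lem:split}
Suppose that each $f$ can be written as $Tq_0+Au_0$ with
\[
\nor{Tq_0}^2+\nor{Au_0}^2\le N_0^2\nor f^2,\qquad\alpha\nor{Rq_0}^2+\nor{Bu_0}^2\le\tau_0\nor f^2 .
\]
Then $\tau\le\tau_0$ and $N\le N_0+\sqrt{2\tau_0/\mu}$.
\end{lem}

\begin{proof}
The first bound holds by minimality of $\Pi f$. The vector $z=(q_0,u_0)-\Pi f$ lies in $\ker C$ and is $M$-orthogonal to $\Pi f$. Hence $z^*Mz\le\tau_0\nor f^2$, and \eqref{eq:kernel} gives $z^*\Theta z\le(2\tau_0/\mu)\nor f^2$. Now apply the triangle inequality for the $\Theta$-seminorm.
\end{proof}

\subsection{Removing the spectral filtering hypothesis}

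In \cite[Sections 4 and 5]{AVBG}, $T=-I$ and the operators $J$ and $R$ share their right singular vectors. Their singular values $d_k$ and $r_k$ are required to satisfy $d_k^2+\alpha r_k^2\ge\mu$ and $d_kr_k\le\nu$. The best constant in the first condition is our $\mu$, and the second condition says that $\nor{JR^*}\le\nu$. The bound on $\cond(E)$ obtained there has order $(1+\rho/\mu)(1+\alpha\nu^2/\rho^2)$. We obtain a bound of order $1+\rho/\mu+\sqrt\alpha\,\nu/\rho$, with no condition on singular vectors.

\begin{cor}\label{cor:nofilter}
Suppose that $\nu>0$ and $\nu_0\ge0$ satisfy
\begin{equation}\label{eq:nu}
\nor{BA^{-1}f}^2\le\nu^2\nor{R^{-*}T^*f}^2+\nu_0^2\nor f^2\quad\text{for all }f .
\end{equation}
For $T=-I$ and $\nu_0=0$, this is the condition $\nor{JR^*}\le\nu$. Then
\[
\cond(E)\le2\sqrt2\left(1+\max\Big\{\frac{2\rho}\mu,\ \frac{\sqrt\alpha\,\nu+2\nu_0^2}{2\rho}\Big\}\right).
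\]
\end{cor}

\begin{proof}
Let $L=T(R^*R)^{-1}T^*$ and $c=\sqrt\alpha/\nu$. Take
\[
q_0=(R^*R)^{-1}T^*(L+c)^{-1}f,\qquad u_0=cA^{-1}(L+c)^{-1}f .
\]
Then $Tq_0+Au_0=f$, and $N_0=1$ is allowed in Lemma \ref{lem:split} because $L^2+c^2\le(L+c)^2$. By \eqref{eq:nu} and the inequality $L(L+c)^{-2}\le1/(4c)$,
\[
\alpha\nor{Rq_0}^2+\nor{Bu_0}^2\le(\alpha+\nu^2c^2)\,f^*L(L+c)^{-2}f+\nu_0^2\nor f^2\le\tau_0\nor f^2,
\]
with $\tau_0=\frac12\sqrt\alpha\,\nu+\nu_0^2$. Since $\sqrt{2\tau_0/\mu}\le\max\{2\rho/\mu,\tau_0/\rho\}$, the claim follows from Lemma \ref{lem:split} and Theorem \ref{thm:twosided}.
\end{proof}

For $\nu_0=0$ and $\mu\le2\sqrt\alpha\,\nu$, this bound is optimal up to an absolute factor, for every $\rho$. Indeed, take the diagonal source inversion problem with $d_1^2=\alpha r_1^2=\sqrt\alpha\,\nu$, $d_2=0$, and $\alpha r_2^2=\mu$. It has $\tau=\frac12\sqrt\alpha\,\nu$, and the lower bound in Theorem \ref{thm:twosided} applies.

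\section{Analysis of the Poisson source inversion problem with point observations}\label{sec:poisson}

We now apply Theorem \ref{thm:twosided} to the operators and discretization used in the experiments of \cite[Section 6]{AVBG}.

\subsection{Problem and assumptions}

Let $\Omega\subset\mathbb R^d$, $d\le3$, be a bounded open convex polytope. For $f\in L^2(\Omega)$, let $\mathcal Sf\in H_0^1(\Omega)$ solve $-\Delta\mathcal Sf=f$. The parameter, state, and adjoint all lie in the space $V_h$ of continuous piecewise linear functions on a shape regular, quasi-uniform simplicial mesh of size $h$. This space carries the $L^2$ inner product, and $\pi_h$ is the $L^2$ projection onto it.

We take $T=-I$, and let $A$ be the symmetric Nitsche discretization of the Dirichlet operator $-\Delta$, with a fixed and sufficiently large boundary penalty. The remaining operators are given by
\[
\nor{Rq}^2=\nor{\nabla q}^2+t_0\nor q^2,\qquad Bu=\big(u(x_1),\dots,u(x_n)\big).
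\]
Here $t_0>0$ is fixed, the sensors $x_i$ lie in $\Omega$, and $\mathbb R^n$ carries the Euclidean norm $|\cdot|$. We write $\ball(x,r)$ for the open ball of radius $r$ about $x$.

\begin{assume}[Sensor placement]\label{as:sensors}
There are a length $\sigma\le1$ and constants $c_1,c_2>0$ such that, for every $x\in\Omega$, the ball $\ball(x,\sigma)$ contains between $c_1n\sigma^d$ and $c_2n\sigma^d$ sensors. In addition, at least one of the following holds:
\begin{enumerate}
\item[a)] $\alpha\ge n\sigma^6$;
\item[b)] the balls $\ball(x_i,c_1\sigma)$ are disjoint and contained in $\Omega$.
\end{enumerate}
\end{assume}

Below, $\lesssim$ and $\asymp$ hide constants that depend only on $\Omega$, $t_0$, $c_1$, $c_2$, the mesh regularity, and the Nitsche penalty.

In case b) we call the sensors \emph{quasi-uniform}. Then $\sigma\asymp n^{-1/d}$, and the assumption places no condition on $\alpha$. Independent uniformly distributed sensors satisfy the counting condition with $\sigma\asymp(\log n/n)^{1/d}$, with probability tending to one. This follows from Chernoff's inequality, applied to the balls of radii $\sigma/2$ and $2\sigma$ about the points of a $\sigma/2$-net.

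Define a length and a penalty by
\begin{equation}\label{eq:rhostar}
\ell=\max\{\sigma,(\alpha/n)^{1/6}\},\qquad
\rho_*=\frac\alpha{\ell^2}=\min\big\{\alpha\sigma^{-2},\ \alpha^{2/3}n^{1/3}\big\}.
\end{equation}
We assume throughout that
\begin{equation}\label{eq:small}
h\le\varepsilon\sigma,\qquad\ell\le\varepsilon,
\end{equation}
where $\varepsilon\in(0,1)$ is a sufficiently small constant with the same dependencies as the hidden constants. The hidden constants do not depend on $\varepsilon$. The first condition says that the mesh resolves the length $\sigma$. The second excludes problems with very few sensors, or with $\alpha$ of order $n$ or larger.

\subsection{Prerequisites}

We use three standard facts.
\begin{enumerate}
\item[(F1)] For $f\in L^2(\Omega)$, $\nor{\mathcal Sf}_{H^2}\lesssim\nor f$ \cite{Gr}, and $\nor{\mathcal Sf-A^{-1}\pi_hf}\lesssim h^2\nor f$ \cite{EG,Ni}.
\item[(F2)] For $v\in H^1(\Omega)$, $\nor{\pi_hv}_{H^1}\lesssim\nor v_{H^1}$ and $\nor{v-\pi_hv}\lesssim h\nor v_{H^1}$ \cite{BX}.
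\item[(F3)] The eigenvalues $r_1^2\le r_2^2\le\cdots$ of $R^*R$ satisfy $r_k^2\asymp k^{2/d}$ for $1\le k\le\dim V_h$.
\end{enumerate}
The lower bound in (F3) follows from Weyl's law and the min-max principle. For the upper bound, apply (F2) to the span of the first $k$ Neumann eigenfunctions when $hk^{1/d}$ is small, and use the inverse inequality $r_k^2\lesssim h^{-2}$ otherwise.

\begin{lem}[Sampling and interpolation]\label{lem:tools}
For $f\in L^2(\Omega)$, $q\in H^1(\Omega)$, and $0<r\le1$,
\begin{gather}
\nor{\mathcal Sf}\lesssim n^{-1/2}|B\mathcal Sf|+\sigma^2\nor f,\qquad
n^{-1/2}|B\mathcal Sf|\lesssim\nor{\mathcal Sf}+\sigma^2\nor f,\label{eq:sampling}\\
n^{-1/2}|B\mathcal Sf-J\pi_hf|\lesssim(h/\sigma)^{2-d/2}\sigma^2\nor f,\label{eq:fe}\\
\nor q\lesssim r\nor{\nabla q}+r^{-2}\nor{\mathcal Sq}.\label{eq:interp}
\end{gather}
\end{lem}

\begin{proof}
Extend $v=\mathcal Sf$ to $\mathbb R^d$ by an operator that is bounded in both $H^1$ and $H^2$. Let $x\in\Omega$ and $x_i\in\ball(x,\sigma)$. Since $d\le3$, the scaled Sobolev and Poincar\'e inequalities give
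\[
|v(x)-v(x_i)|^2\lesssim\sigma^{2-d}\nor{\nabla v}^2_{L^2(\ball(x,\sigma))}+\sigma^{4-d}\nor{\nabla^2v}^2_{L^2(\ball(x,\sigma))}.
\]
Sum over these sensors, divide by $n\sigma^d$, and integrate over $x\in\Omega$. Applied to $|v(x)|^2$, this operation yields a quantity $\asymp\nor v^2$, by Assumption \ref{as:sensors}. Applied to $|v(x_i)|^2$, it yields a quantity $\asymp n^{-1}|Bv|^2$, because $\Omega\cap\ball(x_i,\sigma)$ has volume $\asymp\sigma^d$. Thus each of $\nor v$ and $n^{-1/2}|Bv|$ is bounded, up to a constant, by the other plus $\sigma\nor v_{H^1}+\sigma^2\nor v_{H^2}$. Now use (F1), the estimate $\nor v_{H^1}^2\lesssim\nor v\nor f$, and Young's inequality to get \eqref{eq:sampling}.

Let $e=v-A^{-1}\pi_hf$, so that $Be=B\mathcal Sf-J\pi_hf$. On a mesh element $\kappa$ we have $\nabla^2e=\nabla^2v$, and hence
\[
\sup_\kappa|e|^2\lesssim h^{-d}\big(\nor e_{L^2(\kappa)}^2+h^4\nor{\nabla^2v}_{L^2(\kappa)}^2\big).
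\]
Each element contains at most $c_2n\sigma^d$ sensors. Summing and using (F1) gives $|Be|^2\lesssim n\sigma^dh^{4-d}\nor f^2$, which is \eqref{eq:fe}.

For \eqref{eq:interp}, cover $\Omega$ with bounded overlap by sets $\Omega_j=\Omega\cap\ball(z_j,r)$, $z_j\in\Omega$. Each is convex and contains a ball of radius $\gtrsim r$. Choose $\varphi_j\in C_c^\infty(\Omega_j)$ with integral one and $\nor{\varphi_j}+r^2\nor{\Delta\varphi_j}\lesssim r^{-d/2}$. By the Poincar\'e inequality on convex sets,
\[
\nor q_{L^2(\Omega_j)}\lesssim r\nor{\nabla q}_{L^2(\Omega_j)}+r^{d/2}|(q,\varphi_j)| .
\]
Since $(q,\varphi_j)=-(\mathcal Sq,\Delta\varphi_j)$, the last term is $\lesssim r^{-2}\nor{\mathcal Sq}_{L^2(\Omega_j)}$. Square and sum over $j$.
\end{proof}

\subsection{Bounds on $\mu$, $\tau$, and $N$}

\begin{prop}[Lower bound for $\mu$]\label{prop:mu}
We have $\mu\gtrsim\rho_*$.
\end{prop}

\begin{proof}
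For $q\in V_h$ and $0<r\le1$, Lemma \ref{lem:tools} gives
\[
\nor q\lesssim r\nor{Rq}+r^{-2}n^{-1/2}|Jq|+(\sigma/r)^2\nor q .
\]
Since $\ell\ge\sigma$, the last term can be absorbed by taking $r$ to be a large fixed multiple of $\ell$. By \eqref{eq:small}, this $r$ is at most $1$. Since $\ell^6\ge\alpha/n$, we get
\[
\nor q^2\lesssim\ell^2\nor{Rq}^2+\ell^{-4}n^{-1}|Jq|^2\le\rho_*^{-1}\big(\alpha\nor{Rq}^2+|Jq|^2\big).\qedhere
\]
\end{proof}

\begin{prop}[Upper bounds for $\tau$ and $N$]\label{prop:tau}
We have $\tau\lesssim\rho_*$ and $N\lesssim1$.
\end{prop}

\begin{proof}
Given $f\in V_h$, it suffices to find $g\in V_h$ with
\begin{equation}\label{eq:goal}
\nor g+\ell\nor{Rg}\lesssim\nor f,\qquad|J(f-g)|^2\lesssim\rho_*\nor f^2 .
\end{equation}
Indeed, Lemma \ref{lem:split} then applies to $q_0=-g$ and $u_0=A^{-1}(f-g)$, with $N_0\lesssim1$ and $\tau_0\lesssim\rho_*\lesssim\mu$.

Let $v\in H^2\cap H_0^1$ solve $v-\ell^2\Delta v=f$. Testing with $v$ gives $\nor v+\ell\nor v_{H^1}\lesssim\nor f$. By (F2), $g_1=\pi_hv$ satisfies the first bound in \eqref{eq:goal}. Moreover $\mathcal S(f-v)=\ell^2v$. By \eqref{eq:sampling} and \eqref{eq:fe}, the residual $z=J(f-g_1)=J\pi_h(f-v)$ therefore satisfies
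\begin{equation}\label{eq:residual}
|z|\lesssim\sqrt n\,\ell^2\nor f .
\end{equation}
If $\alpha\ge n\sigma^6$, then $n\ell^4=\rho_*$, and $g=g_1$ works.

Otherwise $\ell=\sigma$, the sensors are quasi-uniform, and $n\sigma^d\asymp1$. In this case we remove the residual exactly. Fix a smooth $\varphi$, compactly supported in the unit ball, with $\varphi(0)=1$. For $c\in\mathbb R^n$ with entries $c^{(i)}$, put
\[
\Phi c=\sum_{i=1}^nc^{(i)}\varphi\Big(\frac{\cdot-x_i}{c_1\sigma}\Big),\qquad\Psi c=\pi_h(-\Delta\Phi c).
\]
The summands have disjoint supports inside $\Omega$. Hence $B\mathcal S(-\Delta\Phi c)=c$, and
\[
\nor{\Delta\Phi c}+\sigma\nor{\Delta\Phi c}_{H^1}\lesssim\sigma^{d/2-2}|c|\lesssim n^{-1/2}\sigma^{-2}|c| .
\]
By \eqref{eq:fe}, $|c-J\Psi c|\lesssim\varepsilon^{2-d/2}|c|$. For small $\varepsilon$, the matrix $J\Psi$ thus has an inverse of norm at most $2$. Set $g=g_1+\Psi(J\Psi)^{-1}z$. Then $J(f-g)=0$. The first bound in \eqref{eq:goal} follows from the last display, (F2), and \eqref{eq:residual}.
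\end{proof}

\begin{prop}[Lower bound for $\tau$]\label{prop:reverse}
We have $\tau\gtrsim\mu$.
\end{prop}

\begin{proof}
Let $f$ be a unit eigenvector of $\alpha R^*R$ with eigenvalue $\theta\le\mu/2$. Suppose that $-q+Au=f$, and put $w=Au$. By the definition of $\mu$, $|Jw|^2\ge\mu\nor w^2-\alpha\nor{Rw}^2$. Therefore
\[
\alpha\nor{Rq}^2+|Bu|^2=\alpha\nor{R(f-w)}^2+|Jw|^2
\ge\theta-2\theta(f,w)+\mu\nor w^2\ge\theta-\frac{\theta^2}\mu\ge\frac\theta2 .
\]
Thus $\tau\ge\theta/2$.

By Proposition \ref{prop:mu} and \eqref{eq:small}, $\mu/\alpha\gtrsim\varepsilon^{-2}$. So for small $\varepsilon$ there is a largest index $k$ with $\alpha r_k^2\le\mu/2$. If $k=\dim V_h$, then (F3) would give $\tau\gtrsim\alpha h^{-2}\ge\varepsilon^{-2}\rho_*$, contradicting Proposition \ref{prop:tau} for small $\varepsilon$. Hence $k<\dim V_h$, and (F3) gives $\tau\ge\alpha r_k^2/2\gtrsim\alpha r_{k+1}^2>\mu/2$.
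\end{proof}

\subsection{Mesh, regularization, and data scalability}

\begin{thm}[Conditioning of the Poisson problem]\label{thm:poisson}
Suppose that Assumption \ref{as:sensors} and \eqref{eq:small} hold, and let $\rho_*$ be given by \eqref{eq:rhostar}. Then, for every $\rho>0$,
\[
\cond(E)\asymp\frac\rho{\rho_*}+\frac{\rho_*}\rho .
\]
The constants are independent of $h$, $\alpha$, $n$, and $\rho$. In particular, $\cond(E)$ stays bounded along a family of such problems if and only if $\rho/\rho_*$ stays bounded above and away from zero.
\end{thm}

\begin{proof}
Propositions \ref{prop:mu}--\ref{prop:reverse} give $\rho_*\lesssim\mu\lesssim\tau\lesssim\rho_*$ and $N\lesssim1$. Apply Theorem \ref{thm:twosided}.
\end{proof}

The theorem shows exactly when the rule $\rho=\sqrt\alpha$ of \cite{AVBG} works for this problem. For quasi-uniform sensors in two dimensions, that rule gives
\[
\cond(E)\asymp\frac1{n\sqrt\alpha}+\big(n\sqrt\alpha\big)^{1/3}.
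\]
It is therefore uniformly effective precisely when $\alpha$ has order $n^{-2}$. More data improves the conditioning when $\alpha$ is small and slowly worsens it when $\alpha$ is large, in qualitative agreement with the iteration counts in \cite[Section 6.3]{AVBG}. For fixed $\alpha$ and $n\to\infty$, with quasi-uniform or uniformly random sensors, the condition number grows like $n^{1/3}$ under the rule $\rho=\sqrt\alpha$. It stays bounded under the rule $\rho=\alpha^{2/3}n^{1/3}$.

\section{Conclusion}

We determined the optimal spectral enclosure and the optimal condition number bound under the mean bounds of \cite{AVBG}, over their whole admissible range. For an individual problem, three constants determine the condition number for all penalties up to a factor of $2\sqrt2$, and spectral filtering is not needed. For Poisson source inversion with point observations, this leads to an explicit penalty that is robust in the mesh size, the regularization parameter, and the number of observations, and that is unique up to constant factors.

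The constants in Theorem \ref{thm:poisson} are not explicit. That theorem does not cover sensors confined to a subdomain, meshes that fail to resolve $\sigma$, or unseparated sensors with $\alpha<n\sigma^6$. Theorems \ref{thm:main} and \ref{thm:twosided} hold in those cases too, but their constants remain to be estimated there. We have not studied the cost of solving with the diagonal blocks of $P$.

\end{document}
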